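\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[One cycles over non-closed fields]{One cycles on rationally connected varieties over non-closed fields}
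\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective separably rationally connected variety over a perfect field $k$. We show that each $1$-cycle on $X$ becomes rationally equivalent to an integral combination of very free rational curves over the function field of a geometrically integral $k$-variety. If $k$ is pseudo algebraically closed, very free curves defined over $k$ already generate $CH_1(X)$.

The method also applies to varieties with good reduction over local fields, away from the residue characteristic. In particular, for a rationally connected variety over a number field, rational curves generate $CH_1$ over almost every completion. Good reduction is needed: over every field with a discrete valuation we construct a geometrically rational variety whose $1$-cycles are not generated by rational curves.
\end{abstract}

\maketitle

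\section{Introduction}

The main theorem of Tian and Zong \cite[Theorem 1.3]{TZ} says that rational curves generate $CH_1$ of a smooth proper separably rationally connected (SRC) variety, provided that the ground field is algebraically closed. Over an arbitrary field, call an integral curve \emph{rational} if its geometric irreducible components are rational.

\begin{ques}\label{ques}
Let $X$ be a smooth projective SRC variety over a field $k$. Do rational curves generate $CH_1(X)$?
\end{ques}

The proof in \cite{TZ} uses the closedness of $k$ twice.
\begin{itemize}
\item It degenerates a curve to a union of rational curves. In general the limit is defined only over a finite extension of $k$.
\item It passes from algebraic to rational equivalence through the divisibility of Jacobians. In general their groups of $k$-points are not divisible.
\end{itemize}
The closest results in the literature are the following.

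\begin{thm}\label{known}
Let $X$ be a smooth projective SRC variety of dimension $n$ over $k$.
\begin{itemize}
\item If $k=\RR$, then rational curves generate $CH_1(X)$ \cite[Corollary 38]{Wu}.
\item If $k$ is finite and $\ell$ is invertible in $k$, then $CH_1(X)\otimes\ZZ_\ell$ surjects onto $H^{2n-2}(X,\ZZ_\ell(n-1))$ \cite[Theorem 1.3]{TX}.
\item If $k$ is perfect and every geometrically integral $k$-variety has a $0$-cycle of degree $1$, then $1$-cycles modulo algebraic equivalence satisfy Galois descent \cite{KT}.
\end{itemize}
\end{thm}

By \cite{TZ}, any $1$-cycle becomes a sum of rational curves over a finite extension of $k$. Our main theorem achieves this over an extension in which $k$ stays algebraically closed. Recall that $k$ is \emph{pseudo algebraically closed} (PAC) if every geometrically integral $k$-variety has a $k$-point.

\begin{thm}\label{main}
Let $X$ be a smooth projective SRC variety over a perfect field $k$.
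\begin{enumerate}
\item For every $\alpha\in CH_1(X)$ there is a geometrically integral $k$-variety $V$ such that $\alpha_{k(V)}$ is a $\ZZ$-linear combination of the classes of very free morphisms $\PP^1_{k(V)}\to X_{k(V)}$.
\item If $k$ is PAC, then $CH_1(X)$ is generated by the classes of very free morphisms $\PP^1_k\to X$.
\end{enumerate}
\end{thm}

No prime is inverted and nothing is assumed about the Galois group. Part (2) is the analogue for $1$-cycles of the theorem of Koll\'ar and Szab\'o on $0$-cycles \cite[Theorem 19]{KSz}. Part (1) is a statement about families of cycles, so it also has consequences over algebraically closed fields. There Tian and Xu proved that $H_3(X,\ZZ_\ell)$ is generated by the images of smooth projective surfaces \cite[Theorem 1.9]{TX}. Together with their theorem we get:

\begin{cor}\label{h3}
Let $X$ be a smooth projective SRC variety over an algebraically closed field in which the prime $\ell$ is invertible. Then $H_3(X,\ZZ_\ell)$ is generated by the images of the groups $H_3(\Sigma,\ZZ_\ell)$, where $\Sigma\to X$ runs over morphisms from smooth projective birationally ruled surfaces.
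\end{cor}

We next consider valued fields.

\begin{thm}\label{local}
Let $k$ be a perfect field of characteristic exponent $p$ over which every geometrically integral variety has a $0$-cycle of degree $1$, for instance a finite or an algebraically closed field.
\begin{enumerate}
\item Rational curves generate $CH_1$ of every smooth projective SRC $k$-variety.
\item Let $O$ be an excellent henselian discrete valuation ring with residue field $k$ and fraction field $K$. If $\mcX$ is smooth and projective over $O$ with SRC special fiber, then rational curves generate $CH_1(\mcX_K)[1/p]$.
\end{enumerate}
\end{thm}

\begin{cor}\label{number}
Let $X$ be a smooth projective rationally connected variety over a number field $F$. For all but finitely many places $v$, the group $CH_1(X_{F_v})$ is generated by rational curves.
\end{cor}

The extension $k(V)$ in Theorem \ref{main} cannot be dropped, and neither can the good reduction in Theorem \ref{local}.

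\begin{thm}\label{counter}
Let $K$ be any field with a discrete valuation. There are a smooth projective geometrically rational fivefold $X$ over $K$ with $X(K)\neq\emptyset$, and a line bundle on $X$, which has even degree on every rational curve and degree $3$ on a curve of genus one.
\end{thm}

Thus Question \ref{ques} has a negative answer over $\QQ$, $\QQ_p$, $\CC(t)$ and $\CC((t))$, even modulo numerical equivalence. An infinite finitely generated field has a discrete valuation, so Theorems \ref{known}, \ref{local} and \ref{counter} give:

\begin{cor}
Let $k$ be a finitely generated field or a local field. Then Question \ref{ques} has a positive answer for all $X$ if and only if $k$ is finite, $\RR$ or $\CC$.
\end{cor}

The proofs start from the two ideas of \cite{TZ}, namely the forgetful map to the moduli of curves and the fact that $CH_1(X)$ modulo rational curves has finite exponent. Over a PAC field we replace divisibility by a finite \'etale cover of the space of stable maps, on which the class of a curve modulo rational curves is constant (Section \ref{sec:covers}). We then need a $k$-point of this cover above a nodal rational curve. Such a fiber may have many components, permuted by the Galois group. We show that attaching teeth merges them all into one component (Section \ref{sec:degeneration}). Stabilizing families by attaching teeth goes back to \cite{Kol00,KSz,KT}.

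\begin{rem}
We do not decide whether $p$ has to be inverted in Theorem \ref{local}(2), or whether Theorem \ref{main} holds over imperfect fields. Unlike \cite{TZ}, we assume $X$ to be projective.
\end{rem}

\section{Preliminaries}

\subsection{Cycles modulo rational curves}
Let $Q(X)$ be the quotient of $CH_1(X)$ by the classes of rational curves. Push-forward, extension of the ground field and the norm for a finite extension are all defined on $Q$. The first lemma is due to Koll\'ar \cite[IV.3.13.3]{Kol96}; see also \cite[Proposition 3.1]{TZ}.

\begin{lem}\label{torsion}
Let $X$ be a smooth projective SRC variety over a field $K$. There is an integer $N>0$ such that $N\cdot Q(X_L)=0$ for every field extension $L/K$.
\end{lem}

\begin{proof}
Over an algebraic closure of $K(X)$, a rational curve joins the generic point to a fixed closed point of $X$ \cite[IV.3.9]{Kol96}. Spreading out, we get a dense open $U\subset X$, a finite flat $U'\to U$ of some degree $N$, and a morphism $U'\times\PP^1\to X$ which is the given map on $U'\times 0$ and has finite image on $U'\times\infty$. These data persist over $L$.

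By Chow's moving lemma it is enough to treat an integral curve $C$ meeting $U$. The cycle $N[C]$ is a combination of the images of the regular projective models $C'$ of the components of $U'\times_UC$. Resolve $C'\times\PP^1\dashrightarrow X$ by blowing up closed points. The divisor of the coordinate on $\PP^1$ is $C'\times0-C'\times\infty$ plus exceptional curves. These are rational, and $C'\times\infty$ is contracted in $X$.
\end{proof}

The next lemma is a relative form of smoothing by linkage, as in \cite{Hir}.

\begin{lem}\label{link}
Let $k$ be an infinite perfect field. Let $O$ be either $k$ or an excellent discrete valuation ring with residue field $k$, and let $K$ be its fraction field. Let $\mcX$ be smooth and projective over $O$ with geometrically connected fibers, and let $U\subset\mcX_k$ be a dense open subset. Then $CH_1(\mcX_K)$ is generated by classes $f_*[\mcC_K]$, where $\mcC$ is a smooth projective $O$-curve with geometrically connected fibers of genus at least $3$, and $f:\mcC\to\mcX$ is an $O$-morphism whose image meets $U$.
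\end{lem}

\begin{proof}
Take the closure in $\mcX$ of an integral curve of $\mcX_K$, and resolve it \cite{Lip}. The resolution $Z$ embeds in $Y=\mcX\times\PP^r$ with codimension $c\geq2$. It is flat over $O$ and regularly embedded, so the blow-up $b:Y'\to Y$ along $Z$ is flat over $O$ and commutes with passage to $k$.

The fiber $Y'_k$ is smooth in codimension one. Indeed, the generic points of its exceptional divisor lie over generic points of $Z_k$. There the maximal ideal of $Z_k$ is principal, so $Z_k$ is defined by $(x_1,\ldots,x_{c-1},y^e)$ for a regular system of parameters $x_1,\ldots,x_{c-1},y$ of $Y_k$. The chart of $x_1$ has the equation $y^e=ux_1$, and is regular where $u\neq0$.

Let $L$ be ample on $Y$, let $E$ be the exceptional divisor, and let $m\gg0$. On the generic fiber,
\[
[Z]=(mL)^c-b_*(mL-E)^c .
\]
By Bertini's theorem, $c$ general members of $|mL|$ on $Y_k$, or of $|mL-E|$ on $Y'_k$, cut out a smooth geometrically connected curve of large genus whose image meets $U$. Lift their equations to $O$ and project to $\mcX$.
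\end{proof}

\subsection{Stable maps}
From here to the end of Section \ref{sec:degeneration}, $X$ is a smooth projective SRC variety of dimension at least $3$ over a perfect field $k$, and $g\geq3$. Components and points are taken over $\kb$ unless a field is named.

Let $\mcM$ be the stack of stable maps of genus $g$ to $X$, let $H$ be the stack of stable curves of genus $g$, and let $\Phi:\mcM\to H$ be the forgetful map. In each degree $\mcM$ is proper with projective coarse space \cite{AO}. Locally it is defined in a smooth stack by a number of equations equal to the excess of the dimension of that stack over the expected dimension \cite[II.1.7]{Kol96}. Both facts also hold over a discrete valuation ring.

The stack $H_{\kb}$ is simply connected. Over $\CC$ this holds because Dehn twists generate the mapping class group \cite{BP}. It follows in positive characteristic by specialization, since $H$ is smooth and proper over $\ZZ$.

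\begin{defn}\label{good}
A stable map $f:C\to X$, of any genus, is \emph{free} if $f^*T_X$ is globally generated and $H^1(C,f^*T_X)=0$. A node of $C$ is \emph{essential} unless it cuts off a tree of rational curves. A point $f$ of $\mcM$ is \emph{good} if:
\begin{enumerate}
\item its automorphism group scheme is trivial;
\item $\mcM$ is smooth at $f$, and the smoothing parameters of the essential nodes are part of a system of local coordinates;
\item the general point of the local stratum where these parameters vanish is free.
\end{enumerate}
\end{defn}

Goodness is an open condition, because the local strata through $f$ are smooth and contain the one in (3). The good maps form a smooth $k$-scheme $\mcG$, whose components are quasi-projective of the expected dimension.

At a free map, $\mcM$ is smooth over the stack of nodal curves. So the nodes can be smoothed independently, and (2) and (3) hold. The essential nodes above a node of the stable curve $\Phi(f)$ form a chain, and the smoothing parameter of that node pulls back to the product of theirs, up to a unit. Starting from a free map, we can therefore smooth all nodes but one in each chain without leaving the fiber of $\Phi$. At the resulting points $\Phi$ is smooth.

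\subsection{Combs}
We use the following theorem.

\begin{thm}[{\cite[Theorem 16]{KSz}}]\label{KS}
Let $X$ be a smooth projective SRC variety of dimension at least $3$ over a perfect field, and let $S\subset X$ be a smooth subscheme of dimension zero. There is a geometrically irreducible variety parametrizing smooth rational curves $R\supset S$ such that $T_X|_R(-S)$ is ample.
\end{thm}

By a \emph{family} we mean an irreducible component $\mcR$ of the stack of non-constant free stable maps of genus $0$. We write $\mcR^{(1)}$ and $\mcR^{(2)}$ for its versions with one and two marked points. They are irreducible, and each evaluation map to $X$ is smooth.

\begin{defn}
A \emph{tooth type} is a family $W$ with very free general member, such that $W^{(1)}\to X$ has geometrically irreducible generic fiber.
\end{defn}

If $W$ is a tooth type, then $\mcR^{(1)}\times_XW^{(1)}$ is irreducible for every family $\mcR$. Hence the unions of a member of $\mcR$ and a member of $W$ all lie in one family $\mcR+W$.

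\begin{lem}\label{types}
\leavevmode
\begin{enumerate}
\item There is a tooth type $W_0$ such that $\mcR+W_0$ is a tooth type for every family $\mcR$.
\item There is a tooth type $W$ which, for every $x\in X$ and a general tangent direction at $x$, has an embedded irreducible member through $x$ in that direction.
\end{enumerate}
\end{lem}

\begin{proof}
An irreducible variety is geometrically irreducible as soon as a geometrically irreducible variety maps to its smooth locus. We use this twice.

Apply Theorem \ref{KS} over the perfect closure of $\kb(X\times X)$ to the two generic points. We get a family $W_0$ with very free general member such that $W_0^{(2)}\to X\times X$ has geometrically irreducible generic fiber. Form $W_0^{(2)}\times_X\mcR^{(1)}$ with the second marked point, using only very free members of $W_0$. It is smooth over $X\times\mcR^{(1)}$ with geometrically irreducible generic fiber. So its generic fiber over the factor $X$ is geometrically irreducible. This fiber maps to the generic fiber of $(\mcR+W_0)^{(1)}\to X$, which proves (1).

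For (2), call $u:\PP^1\to X$ \emph{$2$-free} if $H^1(u^*T_X(-3))=0$. Let $U(W)$ be the open set covered by the $2$-free members of $W$. Among the types $W=\mcR+W_0$ choose one with $U(W)$ maximal. Given $x\in X$, choose a $2$-free curve through $x$, and let $\mcR'$ be its family. Then $\mcR'+W$ is again of the form $\mcR''+W_0$.

A $2$-free member of $\mcR'$ or of $W$ through a point $y$ can be moved, fixing $y$, to meet a member of the other family. A general smoothing of the union fixing $y$ is $2$-free. Thus $U(\mcR'+W)$ contains $U(W)$ and $x$, and so $U(W)=X$. Finally, the deformations of a $2$-free curve fixing $x$ take a general direction at $x$, and the general one is an embedding \cite[II.3.14]{Kol96}.
\end{proof}

We fix $W_0$ and $W$ as in Lemma \ref{types}. The next lemma is the method of \cite[\S2]{GHS}, applied to a graph.

\begin{lem}\label{comb}
Let $f:C\to X$ be any point of $\mcM$. One can attach embedded teeth from $W$ at distinct smooth points of $C$ so that the comb is good, and is a limit of free maps with domain $C$. The attaching points and the images of the teeth can be chosen outside given finite sets.
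\end{lem}

\begin{proof}
Embed the comb $C^+$ in $C\times X$ as the graph of $f$ together with vertical teeth. This embedding is regular; let $\mathcal N$ be its normal bundle. It is globally generated on each tooth. Its restriction to $C$ consists of the sections of $f^*T_X$ with at most simple poles at the attaching points, in the directions of the teeth \cite[Lemma 2.6]{GHS}.

Let $L$ be very ample on $C$. The dual of $H^1(\mathcal N|_C\otimes L^{-1})$ is the space of sections of $\omega_C\otimes L\otimes f^*\Omega_X$ which kill the directions of the teeth. If it is not zero, one more general tooth makes it smaller. So we can make it vanish. Then $\mathcal N|_C$ is globally generated with $H^1=0$, and hence so is $\mathcal N$. We also put at least three teeth on each component of $C$, and take the images of all teeth different from each other and from those of the components of $C$. Then $C^+\to X$ has no automorphisms.

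Contraction of the teeth extends to every deformation of $C^+$. So a deformation of $C^+\to X$ is the same as a deformation of $C$ together with one of $C^+\subset C\times X$. As $H^1(\mathcal N)=0$, the deformation space of $C^+\to X$ is smooth over that of $C$. As $\mathcal N$ is globally generated, a general deformation inside $C\times X$ smooths all the attaching nodes. It is the graph of a free map.
\end{proof}

Let $M$ be a component of $\mcG_{\kb}$ and let $I$ be a finite collection of tooth types, with repetitions allowed. Let $F_I$ parametrize a point of $M$ together with one tooth of each type in $I$, attached at distinct smooth points, such that the comb has no automorphisms.

\begin{lem}\label{add}
The morphism $F_I\to M$ is smooth. Let $Y\subset M$ be $M$ itself, or a component of the fiber of $\Phi$ over an irreducible curve without automorphisms. Then the generic fiber of $F_I$ over $Y$ is geometrically irreducible. The combs in $F_I$ are good, and lie in one component $M+I$ of $\mcG_{\kb}$.
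\end{lem}

\begin{proof}
Smoothness follows from that of the evaluation maps. The general member of $Y$ is free with irreducible domain, so the universal curve over $Y$ dominates $X$. This gives the second assertion, by the definition of a tooth type. In particular $F_I$ is irreducible.

Near a comb, $F_I$ is \'etale over the locus in $\mcM$ where the $|I|$ new nodes persist. This locus is cut out by $|I|$ equations and is smooth, of dimension $|I|$ less than the expected dimension of $\mcM$. Since $F_I\to M$ is smooth, we get condition (2) of Definition \ref{good}. Condition (3) holds because attaching free teeth preserves freeness.
\end{proof}

\section{Reducing rational equivalence to a finite cover}\label{sec:covers}

In this section and the next, $k$ is perfect and PAC. Then its algebraic extensions are PAC, and rational points are dense in geometrically integral varieties \cite[11.1.1, 11.2.5]{FJ}. The symbols $k',k''$ denote finite extensions of $k$. We fix an abelian group $A$ killed by an integer $N>0$.

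\begin{defn}\label{invariant}
An \emph{invariant} on a smooth $k$-scheme $V$ is a homomorphism $q:Z_0(V)\to A$ such that $q(\varphi_*\dv h)=0$ whenever $\varphi:D\to V$ is a morphism from a smooth integral curve and $h$ is a non-zero rational function with value $1$ at each point at infinity of $D$.
\end{defn}

Invariants pull back along morphisms. For $x\in V(k')$ we write $q(x)$ for the value on the push-forward of the point $\operatorname{Spec}k'$.

Fix $q$. Below, $T$ and $T'$ are smooth irreducible quasi-projective $\kb$-varieties with a morphism to $V_{\kb}$. Such a $T$ has a model, mapping to $V$, over some $k'$. We say that $q$ is \emph{trivial on $T$} if it kills the $0$-cycles of degree zero of the model. Equivalently, $q$ is constant on its $k''$-points for each $k''\supset k'$.

\begin{lem}\label{geometric}
Triviality does not depend on the model or on $k'$. It can be checked on a dense open subset of $T$.
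\end{lem}

\begin{proof}
Two models become isomorphic over a finite extension, and triviality over $k'$ implies triviality over $k''\supset k'$. For the converse, take a cycle of degree zero over $k'$. It lies on a smooth geometrically irreducible curve $D$, which we can choose to meet a given dense open subset. Let $J$ be the generalized Jacobian of $D$, with reduced modulus at infinity. Then $q$ induces homomorphisms on $J(k')$ and $J(k'')$ which are compatible with the norm. The norm $\operatorname{Res}_{k''/k'}J\to J$ has geometrically integral fibers, so it is surjective on $k'$-points. This proves the first assertion. The second follows by moving divisors on $D$.
\end{proof}

\begin{lem}\label{twist}
Let $T_1\to T$ be a connected Galois \'etale cover, and let $T'\to T$ be a morphism such that $T_1\times_TT'$ is connected. If $q$ is trivial on $T_1$ and on $T'$, then it is trivial on $T$.
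\end{lem}

\begin{proof}
Define everything, including the group action, over $k'$, and let $x\in T(k'')$. Twist $T_1$ by its fiber over $x$. This gives a model $T_1^x$ over $k''$ with a rational point above $x$. The variety $T_1^x\times_TT'$ is geometrically integral, so it has a $k''$-point $y$. By Lemma \ref{geometric} we have $q(x)=q(y)$. But $q$ is constant on $T'(k'')$.
\end{proof}

We need one result from Wiesend's approach to class field theory \cite[Proposition 4.1]{KeS}. Suppose that a finite \'etale cover of a dense open subset $T^\circ\subset T$ extends to an \'etale cover of the normalization of each integral curve in $T$ meeting $T^\circ$. Then it extends to a finite \'etale cover of $T$.

\begin{prop}\label{cover}
Every $T$ has a connected Galois \'etale cover $\wt T\to T$ such that a morphism $T'\to T$ lifts to $\wt T$ if and only if $q$ is trivial on $T'$.
\end{prop}

\begin{proof}
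It is enough to find a connected Galois cover on which $q$ is trivial, such that $q$ is not trivial on any proper subcover. Call such a cover \emph{minimal}. Indeed, let $\wt T$ be minimal, let $q$ be trivial on $T'$, and let $G'$ be the image of $\pi_1(T')$ in the Galois group. Then $T'$ lifts to $\wt T/G'$, and Lemma \ref{twist} shows that $q$ is trivial on $\wt T/G'$. So $G'=1$.

\emph{Curves.} Let $T=D$ be a curve with generalized Jacobian $J$. Call a homomorphism $B\to J$ of semi-abelian varieties \emph{null} if $q$ kills the image of $B(k'')$ for all sufficiently large $k''$. Multiplication by $N$ is null and surjective. Suppose that $B\to J$ is null and surjective, and divide $B$ by the identity component of the kernel. The quotient map has geometrically irreducible fibers, so it is surjective on $k''$-points. The quotient is therefore a null \'etale isogeny onto $J$.

Choose a null \'etale isogeny $\wt J\to J$ of least degree. If $B\to J$ is null, the construction applied to $B\times\wt J\to J$ must return $\wt J$. Thus $B$ lifts to $\wt J$. Let $\wt D$ be a connected component of the pull-back of $\wt J$ to $D$. Then $q$ is trivial on $\wt D$. If $q$ is trivial on another connected cover $D'$, then the generalized Jacobian of $D'$ lifts to $\wt J$, so $D'$ dominates $\wt D$. Hence $\wt D$ is minimal.

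\emph{An open subset.} Let $\eta$ be the generic point of $T$ and let $x_0\in T(\kb)$. Over an algebraic closure of $\kb(T)$ they lie on a smooth irreducible curve, on which
\[
\eta-x_0=Nz+\dv h
\]
with $h$ as in Definition \ref{invariant}. Spreading out this relation gives a finite cover of a dense open $T^\circ\subset T$ on which $q$ is trivial. A purely inseparable cover is bijective on $k''$-points. So, after shrinking $T^\circ$, there is a connected Galois \'etale cover $T_1\to T^\circ$ on which $q$ is trivial.

By Bertini's theorem there is a smooth curve $D\subset T^\circ$ whose preimage in $T_1$ is connected. This preimage dominates $\wt D$. Hence $\wt D$ is the restriction of a Galois subcover $\wt T^\circ$ of $T_1$. Lemma \ref{twist}, applied to $T_1\to\wt T^\circ$ and $\wt D\to\wt T^\circ$, shows that $q$ is trivial on $\wt T^\circ$. This cover is minimal because $\wt D$ is.

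\emph{Extension.} Let $D'$ be the normalization of a curve in $T$ meeting $T^\circ$. The part of $\wt D'$ over $T^\circ$ lifts to $\wt T^\circ$. As $\wt D'\to D'$ is \'etale, the pull-back of $\wt T^\circ$ is unramified over all of $D'$. So $\wt T^\circ$ extends to an \'etale cover of $T$, which is minimal by Lemma \ref{geometric}.
\end{proof}

\begin{rem}\label{descent}
Suppose that $T\to V$ is defined over $k$ and that $t\in T(k)$. By the universal property, the subgroup of $\pi_1(T_{\kb})$ defining $\wt T$ is Galois stable. So $\wt T$ has a model over $k$ with a rational point $\tilde t$ above $t$. By Lemma \ref{geometric}, $q$ has the value $q(t)$ at all $k$-points of this model. If a pointed $k$-morphism $(T',t')\to(T,t)$ lifts over $\kb$, then its unique lift sending $t'$ to $\tilde t$ is defined over $k$.
\end{rem}

\section{Degeneration to a rational curve on the cover}\label{sec:degeneration}

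Both Theorem \ref{main} and Theorem \ref{local} will be deduced from the following statement.

\begin{thm}\label{vanishing}
Let $q$ be an invariant on $\mcG$ with the following properties.
\begin{itemize}
\item[(a)] If one $k'$-point of $\mcG$ is obtained from another by attaching a Galois stable set of free teeth at smooth points, then $q$ has the same value at both.
\item[(b)] It vanishes at each $k$-point whose domain is a geometrically irreducible curve with $g$ nodes.
\end{itemize}
Then $q$ vanishes on $\mcG(k)$.
\end{thm}

\subsection{Attaching teeth on the cover}
Let $M$ be a component of $\mcG_{\kb}$ and let $\wt M$ be the cover of Proposition \ref{cover}. The variety $\wt F_I=F_I\times_M\wt M$ is irreducible by Lemma \ref{add}, and $q$ is trivial on it by (a). So there is a lift
\[
\tau_I:\wt F_I\longrightarrow\wt{M+I},
\]
unique up to a deck transformation. By this uniqueness, attaching the teeth in several steps, in any order, gives the same lift up to a deck transformation.

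Let $M_r$ be obtained from $M$ by adding $r$ teeth of type $W$. For each $r$ we fix the lift that adds one such tooth to a point of $\wt M_r$.

Let $S$ be the normalization of the closure of $M$ in $\mcM$ in the function field of $\wt M$. It is a normal proper stack containing $\wt M$ as an open substack. Let $E_r$ parametrize pairs $(z,\mathbf t)$, where $z\in S$ and $\mathbf t$ is a sequence of $r$ teeth of type $W$, attached at distinct smooth points, such that the comb is good. Then $E_r\to S$ is smooth with geometrically irreducible generic fiber. So $E_r$ is normal and irreducible. By Lemma \ref{comb}, each point of $S$ is in the image of some $E_r$.

Adding the teeth one at a time defines a lift of $E_r\to M_r$ on a dense open subset. By normality it extends to
\[
\psi_r:E_r\longrightarrow\wt M_r .
\]
These maps commute with adding a tooth wherever both sides are defined, since they do so generically. Moreover, \emph{$\psi_r$ is invariant under permutations of the teeth}. Indeed, by (a), $q$ is trivial on the quotient of a dense open subset of $E_r$ by the symmetric group. So one lift is invariant, and hence every lift is.

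Fix an irreducible curve $C_\infty$ over $k$, of arithmetic genus $g$, with $g$ nodes and no automorphisms. It is obtained by gluing $g$ general pairs of $k$-points of $\PP^1$. Let $Z(M)$ be the fiber of $\wt M\to H$ over $C_\infty$.

\begin{prop}\label{generic}
If $I$ contains sufficiently many copies of $W$, then $\wt{M+I}\to H$ has geometrically irreducible generic fiber, and $Z(M+I)$ is not empty.
\end{prop}

\begin{proof}
Let $H_I$ be the normalization of $H$ in $\wt{M+I}$, and write $H_r$ in the case of $M_r$. Since $\wt F_I\to\wt M$ has geometrically irreducible generic fiber, $\tau_I$ induces a finite surjection $H_0\to H_I$ over $H$. So adding teeth cannot increase the degree of this cover. After replacing $M$ by some $M_r$, all the $H_r$ are identified with a single $H'$. We show that $H'=H$.

Let $h\in H'$. The map $S\to H'$ is proper and dominant, so some $z\in S$ lies over $h$. Choose teeth $\mathbf t$ for $z$ as in Lemma \ref{comb}. Then $\psi_r(z,\mathbf t)$ lies over $h$, because the two maps $E_r\to H'$ agree generically. This point is a limit of free maps in the same fiber over $H$. Hence it is a limit, in that fiber, of points where $\wt M_r\to H$ is smooth. Those points lie over $h$ as well, since $H'\to H$ is finite.

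It follows that $H'\to H$ has an \'etale local section through $h$. As $H'$ is normal, it is \'etale at $h$. As $H$ is simply connected, $H'=H$. Taking $h=C_\infty$ also shows that some $Z(M_r)$ is not empty, and this persists when teeth are added.
\end{proof}

\subsection{The components of the special fiber}
By Definition \ref{good}, the local branches of $Z(M)$ at a point are smooth, and correspond to the choices of one essential node in each chain. Along a branch the chosen nodes persist. The general point of each irreducible component of $Z(M)$ is a free map with domain $C_\infty$.

Let $Y$ be such a component. Its preimage in $\wt F_I$ is irreducible by Lemma \ref{add}. The general comb in it lies on only one branch of $Z(M+I)$. So $\tau_I$ maps this preimage into a unique component $Y+I$ of $Z(M+I)$.

Call two components $Y,Y'$ \emph{equivalent} if $Y+I=Y'+I$ for some $I$. This equality does not depend on the choice of $\tau_I$, and it persists when $I$ is enlarged. So we have an equivalence relation, and $Y,Y'$ are equivalent if and only if $Y+I,Y'+I$ are.

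\begin{prop}\label{bridge}
Two components of $Z(M)$ that meet are equivalent.
\end{prop}

\begin{proof}
At a common point we can change the chosen nodes one step at a time, and then move to a general point of the stratum where two consecutive branches meet. This reduces us to the following situation. There is a point $z\in Z(M)$ which is a free map with domain $C'\cup R$. Here $C'$ is the normalization of $C_\infty$ at one node, and $R\cong\PP^1$ is attached to it at $0$ and $\infty$. The components to be compared are $Y_0$ and $Y_\infty$, along which the node $0$, respectively $\infty$, persists.

Attach a general tooth of type $W_0$ to $R$ and smooth the new node. This replaces $Y_0,Y_\infty$ by $Y_0+W_0,Y_\infty+W_0$. By Lemma \ref{types}(1), we may thus assume that $R$ belongs to a tooth type $W'$. We may also assume that $R$ is birational onto its image, since the tooth has multiplicity one in the limit cycle. We shall prove that $Y_0+W'=Y_\infty+W'$.

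\emph{A tooth at a node.} Over the free locus we can allow the tooth to be attached at a node, by inserting a contracted component there. The universal curve over the free locus is smooth, so the enlarged $\wt F_{W'}$ is still smooth and irreducible, and $\tau_{W'}$ extends to it. For $u\in R$ let $z_u\in Z(M+W')$ be obtained from $z$ by attaching a second copy of $R$, gluing $u$ to $u$.

At $z_0$ the contracted component contains two essential nodes. The branches defined by these two nodes both lie in $Y_0+W'$. Indeed, they are reached by moving $z$ inside $Y_0$ and sliding the tooth off the node, to one side or to the other. In the same way, the two essential nodes on the contracted component of $z_\infty$ both define $Y_\infty+W'$.

\emph{A second path from $z_0$ to $z_\infty$.} Let $P$ be the space of stable maps of genus $0$ and degree $2$ to $R$, with three marked points $a,b,c$ mapping to $0,\infty,1$. The stack $\overline{\mcM}_{0,3}(\PP^1,2)$ is smooth, proper and irreducible, and $\mathrm{PGL}_2$ acts simply transitively on triples of distinct points. So $P$ is smooth, proper and irreducible. Its points have no automorphisms. Its general point is a map
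\[
t\longmapsto \frac{t(\lambda_1t+\lambda_2)}{\lambda_3t+\lambda_4},\qquad \lambda_1+\lambda_2=\lambda_3+\lambda_4,
\]
so $P$ is a rational surface. Let $P^\circ$ be the complement of the point $t\mapsto t^2$. It is simply connected, by purity.

Given a point of $P^\circ$, forget $c$ and glue the resulting tree to $C'$ at $a$ and $b$. The stable map to $X$ so obtained has no automorphisms. Indeed, $C_\infty$ has none, and $t\mapsto t^2$ is the only one of these two-pointed maps that has any. The map is also free. The bundle is pulled back from $C'\cup R$, so it is globally generated. Its $H^1$ vanishes by the Mayer--Vietoris sequence, because it vanishes on $C'\cup R$ and sections on $R$ pull back to the tree. We get a morphism $P^\circ\to M+W'$.

Consider in $P^\circ$ the maps whose domain consists of two copies of $R$ glued at a point $u$, together with their limits. Those with $a$ and $b$ on the same copy form a curve $\Lambda_0$. It has two components, according to the position of $c$, and they meet at $u=1$. Those with $a$ and $c$ on one copy and $b$ on the other form an irreducible curve $\Lambda$.

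Since $P^\circ$ is simply connected, it lifts to $\wt{M+W'}$. Since $\Lambda_0$ is connected, we can choose the lift so that it is $u\mapsto z_u$ on all of $\Lambda_0$. The points $u=0$ and $u=\infty$ of $\Lambda$ belong to $\Lambda_0$. Hence the lift of $\Lambda$ joins $z_0$ to $z_\infty$ inside $Z(M+W')$.

Along $\Lambda$ the node between the two copies of $R$ is essential, and defines a single irreducible component $Y$ of $Z(M+W')$. At $u=0$ this node specializes to an essential node on the contracted component of $z_0$. So $Y=Y_0+W'$. At $u=\infty$ we find in the same way that $Y=Y_\infty+W'$.
\end{proof}

\begin{prop}\label{merge}
If $\wt M\to H$ has geometrically irreducible generic fiber, then all components of $Z(M)$ are equivalent.
\end{prop}

\begin{proof}
Let $\Pi_r$ be the set of equivalence classes of components of $Z(M_r)$. Adding a tooth gives injections $\Pi_r\to\Pi_{r+1}$; let $\Pi$ be the union. By Proposition \ref{bridge}, each point of $Z(M_r)$ has a class in $\Pi$, and this class is locally constant.

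Let $S_\infty$ be the fiber of $S$ over $C_\infty$. It is connected, by Zariski's connectedness theorem for the coarse spaces. For $z\in S_\infty$ choose $(z,\mathbf t)\in E_r$, and let $c(z)\in\Pi$ be the class of $\psi_r(z,\mathbf t)$.

This does not depend on the choice. Given two choices, take a third, $\mathbf s$, as in the proof of Lemma \ref{comb}, with attaching points and images different from those of both. For either choice $\mathbf t$, the combs obtained by adding the teeth of $\mathbf s$ one by one to $(z,\mathbf t)$, or those of $\mathbf t$ to $(z,\mathbf s)$, have no automorphisms. So $(z,\mathbf t)$ has the class of $(z,\mathbf t,\mathbf s)$, and $(z,\mathbf s)$ has the class of $(z,\mathbf s,\mathbf t)$. These agree by the symmetry of $\psi$.

The maps $E_r\to S$ are open, so $c$ is locally constant on $S_\infty$, hence constant. On $Z(M)\subset S_\infty$ it is the class in $\Pi_0$.
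\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $m\in\mcG(k)$. Its component $M$ is geometrically irreducible. By Remark \ref{descent}, $\wt M$ has a model over $k$ on whose $k$-points $q$ equals $q(m)$.

Any collection of tooth types is contained in a Galois stable collection $I$. For such an $I$, the variety $\wt F_I$ is defined over $k$, with the Galois group permuting the teeth. It is geometrically irreducible, so it has a $k$-point. By (a), $q$ equals $q(m)$ at the image of this point in $M+I$. By Remark \ref{descent} again, $\wt{M+I}$ and $\tau_I$ can be defined over $k$ in such a way that $q$ equals $q(m)$ on $\wt{M+I}(k)$.

By Proposition \ref{generic}, we may therefore assume that $\wt M\to H$ has geometrically irreducible generic fiber and that $Z(M)\neq\emptyset$. By Proposition \ref{merge}, there is a Galois stable $I$ such that $Y+I$ is the same for all of the finitely many components $Y$ of $Z(M)$. Since $\tau_I$ is defined over $k$, this component is Galois stable. Its dense open subset of maps with domain $C_\infty$ is then a geometrically integral $k$-variety, and has a $k$-point $y$. We conclude by (b) that $q(m)=q(y)=0$.
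\end{proof}

\section{Proof of the main theorem}

Replacing $X$ by $X\times\PP^3$, we may assume that $\dim X\geq3$. Let $k$ be perfect and PAC.

\begin{lem}\label{start}
There is a dense open subset $U\subset X$ with the following property. Let $f:C\to X$ be a $k$-morphism from a smooth projective geometrically connected curve of genus $g\geq3$ whose image meets $U$. Then attaching a suitable Galois stable set of free teeth to $f$ gives a $k$-point of $\mcG$.
\end{lem}

\begin{proof}
Choose $U$ so that the evaluation maps of $W$ and of its conjugates have geometrically irreducible fibers over $U$. Let $I$ consist of $r$ copies of each conjugate. The combs with handle $f$ and teeth of types $I$ form a geometrically irreducible stack over $k$. For large $r$, the good combs form a non-empty open subscheme of it, by Lemmas \ref{comb} and \ref{add}. This subscheme has a $k$-point.
\end{proof}

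\begin{prop}\label{pac}
We have $Q(X)=0$.
\end{prop}

\begin{proof}
Take $A=Q(X)$, which has finite exponent by Lemma \ref{torsion}. Let $q$ send a closed point of $\mcG$ to the class of its $1$-cycle. A family of cycles over a smooth curve extends to the projective model, so $q$ is an invariant. It clearly satisfies (a) and (b) of Theorem \ref{vanishing}. Hence it vanishes on $\mcG(k)$, for every $g\geq3$. By Lemmas \ref{link} and \ref{start}, these values generate $Q(X)$.
\end{proof}

It remains to replace rational curves over finite extensions by very free curves over $k$. Let $B\subset CH_1(X)$ be the subgroup generated by the very free morphisms $\PP^1_k\to X$.

\begin{lem}\label{split}
Suppose that a stable map of genus $0$ over $k$ is a smooth point of the moduli stack, on a component whose general member is very free. Then its class lies in $B$.
\end{lem}

\begin{proof}
The map is the fiber at a $k$-point of a family over a smooth geometrically irreducible curve $D$, in which a dense open $D^\circ$ parametrizes very free curves. Conics over $k$ are split. So it is enough to show that $D^\circ(k)$ generates the Picard group of the projective model of $D$.

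Take a general pencil in a complete linear system of large degree $d$. Its general member is reduced, and every member has at most one multiple point, of multiplicity two. The geometric monodromy group is transitive and generated by transpositions, so it is the symmetric group on $d$ letters. The Galois closure of the pencil is therefore geometrically integral. A general $k$-point of it gives a member which is a sum of points of $D^\circ(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). By Proposition \ref{pac}, it is enough to show that the norm of the class of each non-constant $u:\PP^1_{k'}\to X_{k'}$ lies in $B$.

By Theorem \ref{KS} and the PAC property, each $k'$-point of $X$ lies on an embedded very free curve over $k'$ with general tangent direction. Attach enough such teeth to $u$. As in the proof of Lemma \ref{comb}, the comb satisfies the hypothesis of Lemma \ref{split} over $k'$. So we may assume that $u$ is very free.

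Let $\theta$ generate $k'$ over $k$. Apply Theorem \ref{KS} to $X\times\PP^1$ and the closed point $(u(0),\theta)$, and project to $X$. We get a very free $v:\PP^1_k\to X$ and a closed point of $\PP^1_k$, with residue field $k'$, which maps to $u(0)$. Attach $u$ to $v$ at this point. The resulting comb over $k$ is free and has very free smoothings. By Lemma \ref{split} its class is in $B$, and so is that of $v$. Their difference is the norm of the class of $u$.

For (1), every perfect field $k$ has a regular extension $L$ which is perfect and PAC: take the perfect closure of the field given by \cite[13.4.6]{FJ}. By (2), $\alpha_L$ is a combination of very free curves over $L$. The curves and the rational equivalence are defined over a finitely generated subextension. This is the function field of a geometrically integral $k$-variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{h3}]
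By \cite[Theorem 1.9]{TX}, it is enough to treat the image of $H_3(\Sigma',\ZZ_\ell)$ for a smooth projective surface $\Sigma'\to X$. Let $J$ be its Picard variety. A Poincar\'e divisor induces an isomorphism from $H_1(J,\ZZ_\ell)$ to $H_3(\Sigma',\ZZ_\ell)$, up to a Tate twist. It gives a family $\Gamma$ of $1$-cycles on $X$ over $J$.

Apply Theorem \ref{main}(1) over the perfect closure of the function field of $J$, and spread out. We get a dominant $V\to J$ with geometrically irreducible generic fiber, over which $\Gamma$ is rationally equivalent to a combination of families $V\times\PP^1\to X$. The cover $\ell:J\to J$ stays irreducible over $V$, and hence over a general curve in $V$. If $D$ is the smooth projective model of that curve, then $H_1(D,\ZZ_\ell)\to H_1(J,\ZZ_\ell)$ is surjective. On $D\times X$, the cycle $\Gamma$ is a combination of images of ruled surfaces and of cycles in fibers over $D$. The latter act by zero on $H_1(D,\ZZ_\ell)$.
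\end{proof}

\section{One cycles over henselian fields}

We first reduce Theorem \ref{local} to the case of a PAC residue field.

\begin{lem}\label{sylow}
Let $k$ be as in Theorem \ref{local}, and let $k_\ell$ be the fixed field of an $\ell$-Sylow subgroup of its absolute Galois group. Then $k_\ell$ is PAC.
\end{lem}

\begin{proof}
A geometrically integral affine $k_\ell$-variety $V$ is defined over a finite subextension $k'$. Its Weil restriction to $k$ has a closed point of degree prime to $\ell$. The residue field of this point embeds in $k_\ell$, since Sylow subgroups are conjugate. So $V$ has a point in $k'\otimes_kk_\ell$, and hence in $k_\ell$.
\end{proof}

The next lemma is a form of the rigidity argument of \cite{SV}.

\begin{lem}\label{rigid}
Let $O$ be as in Theorem \ref{local}, and let $N$ be prime to $p$. Let $\mcD$ be a smooth quasi-projective $O$-curve, and let $\Delta$ be a divisor on $\mcD$ with components finite over $O$. Suppose that $\Delta_k$ is the divisor of a rational function on $\mcD_k$ with value $1$ at infinity. Then $\Delta_K$ is divisible by $N$ in the Picard group of the regular projective model of $\mcD_K$.
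\end{lem}

\begin{proof}
Choose a normal flat projective compactification $\overline{\mcD}$. Extend the function by $1$ on the new components of the special fiber. It trivializes $\OO(\Delta)$ on the seminormalization of the reduced special fiber. By topological invariance and proper base change, the class of $\OO(\Delta)$ in $H^2(\overline{\mcD},\mu_N)$ is zero. The Kummer sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that, for every prime $\ell$, a class in $Q$ vanishes after extension to $k_\ell$, or to the corresponding unramified extension of $K$. Taking norms shows that it is killed by an integer prime to $\ell$, for every $\ell$. So it is zero. With Lemma \ref{sylow} and Proposition \ref{pac} this proves (1), and it reduces (2) to the case where $k$ is PAC.

We may assume that $X=\mcX_k$ has dimension at least $3$. The generic fiber is SRC, because very free curves lift. So $A=Q(\mcX_K)[1/p]$ is killed by an integer $N$ prime to $p$. Since $\mcG$ is smooth of the expected dimension, the stack of stable maps to $\mcX$ is smooth over $O$ along $\mcG$. Thus each component of $\mcG$ is the special fiber of a smooth quasi-projective $O$-scheme of stable maps.

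A closed point $m$ of $\mcG$ lifts to a stable map over the finite \'etale extension $O'$ of $O$ with the same residue field. Let $q(m)\in A$ be the class of the generic fiber of a lift.

\emph{This does not depend on the lift.} Choose \'etale coordinates near $m$ and a uniformizer $\pi$. Two lifts have coordinates $x$ and $x+\pi v$. Pulling back along $t\mapsto x+tv$ gives a smooth $O'$-curve on which they are two sections with the same reduction. By Lemma \ref{rigid}, the two classes differ by an element of $NA=0$.

\emph{The map $q$ is an invariant.} Let $\varphi:D\to\mcG$ and $h$ be as in Definition \ref{invariant}, with $h$ non-constant. Removing a point where $h=1$, we may assume that $D$ is affine. Lift it to a smooth affine $O$-curve $\mcD$. After replacing $\mcD$ by an \'etale $\mcD$-scheme with the same special fiber, $\varphi$ lifts too. For a smooth affine target this is \cite[Tag 07M7]{Sta}, and Jouanolou's device reduces the quasi-projective case to the affine one. Now lift the points of $\dv h$ to $\mcD$ and apply Lemma \ref{rigid}.

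Free teeth lift along any lift of the handle, so $q$ satisfies condition (a) of Theorem \ref{vanishing}. Consider a point as in (b). By Definition \ref{good}(2), the locus where its $g$ nodes persist is smooth over $O$. So the point has a lift whose generic fiber is a rational curve, and (b) holds. Therefore $q$ vanishes on $\mcG(k)$.

Finally, let $f:\mcC\to\mcX$ be as in Lemma \ref{link}, for the open set $U$ of Lemma \ref{start}. Attach teeth to $f_k$ to get a point $m\in\mcG(k)$, and lift them along $f$. Then the class of $f_*[\mcC_K]$ in $A$ is $q(m)=0$. Hence $A=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{number}]
Let $N$ be the integer of Lemma \ref{torsion} for $X$. For almost all $v$, the variety $X$ has smooth SRC reduction and the residue characteristic $p$ does not divide $N$. For such a $v$, the group $Q(X_{F_v})$ is killed by $N$, and is $p$-primary by Theorem \ref{local}.
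\end{proof}

\section{Remarks on bad reduction}

We now prove Theorem \ref{counter}. Let $O\subset K$ be the valuation ring, $\pi$ a uniformizer, and $\kappa$ the residue field. No condition is imposed on the characteristics.

\subsection{The construction}
Choose a smooth cubic $\mcE\subset\PP^2_O$ with three $O$-points whose reductions are not collinear. For example, take $y^2=x^3-x$ if $2\neq0$ in $\kappa$, and a suitable lift of $y^2+y=x^3+x$ otherwise. Let $\mcS$ be the blow-up of $\PP^2_O$ at these points, and let $L$ be the pull-back of $\OO(1)$. The three projections $\varphi_i:\mcS\to\PP^1_O$ embed $\mcS$ in $(\PP^1_O)^3$. Each $\varphi_i$ has degree $2$ on the strict transform of $\mcE$. It presents $\mcE$ as a double cover
\[
x^2+h_ix=f_i,
\]
where $h_i$ and $f_i$ are binary forms over $O$ of degrees $2$ and $4$.

For a binary quadratic form $g_i$ over $O$, let $V_i\to\PP^1_K$ be the conic bundle
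\begin{equation}\label{conic}
x^2+h_ixz-f_iz^2+\pi y\,(y+x+g_iz)=0,
\end{equation}
where $x/z$ and $y/z$ take values in $\OO(2)$. It contains $\mcE_K$ as the divisor $y=0$, so it is smooth along that divisor. The line $z=0$ meets each fiber in two distinct points, because $\pi^2-4\pi\neq0$. So the fibers are reduced, and smooth along $z=0$. The singular fibers are given by
\[
h_i^2+4f_i+\pi(g_i^2-h_ig_i-f_i)=0 .
\]
At a given $u\in\PP^1$ this allows at most two values of $g_i(u)$. If the singular point of the fiber is also singular on $V_i$, then $yz\neq0$ there, and this prescribes the derivative of $g_i$ at $u$. Hence $V_i$ is smooth for general $g_i$, and its critical values avoid any given finite set.

Choose $g_1,g_2,g_3$ in turn so that $\varphi_i$ is smooth over the critical values of $V_i$, and so that no point of $\mcS_K$ lies over a critical value for all three $i$. Smooth fibers of two different $\varphi_i$ meet transversally. Therefore
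\[
X=\mcS_K\times_{(\PP^1)^3}(V_1\times V_2\times V_3)
\]
is a smooth projective fivefold. By Tsen's theorem each $V_i\to\PP^1$ has a section over $\bar K$, so $X$ is geometrically rational. The curve $\mcE_K$ embeds in $X$. It has rational points, and $L\cdot\mcE_K=3$.

\subsection{The degrees of rational curves}

\begin{proof}[Proof of Theorem \ref{counter}]
It remains to show that $L\cdot C$ is even for every rational curve $C\subset X$. We may assume that $K$ is complete and that $C$ is not contracted in $\mcS_K$. Let $\mcC$ be the normalization in $K(C)$ of the closure of its image in $\mcS$. It is finite over $\mcS$ and flat over $O$. If its special fiber is $\sum e_jC_j$, then
\[
L\cdot C=\sum e_j\,(L\cdot C_j).
\]
The $C_j$ are rational curves, being components of a degeneration of $C$. We claim that every $e_j$ is even.

Suppose that $e=e_j$ is odd, and let $w$ be the valuation of $C_j$, so that $w(\pi)=e$. Fix $i$, and trivialize $\varphi_i^*\OO(1)$ at the generic point of $C_j$. The map $C\to V_i$ gives a solution of \eqref{conic} in $K(C)$, where $f_i,g_i,h_i$ have non-negative valuation. Put
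\[
\mu=\min\bigl(2w(x),\,e+2w(y)\bigr).
\]
The two terms have different parity, so $w(x^2+\pi xy+\pi y^2)=\mu$. In particular $z\neq0$, and we take $z=1$. If $\mu<0$, the remaining terms $h_ix$, $\pi g_iy$ and $f_i$ all have valuation greater than $\mu$, which is impossible. So $\mu\geq0$. Then $w(x)\geq0$, and $\pi y$ and $\pi y^2$ have positive valuation.

Equation \eqref{conic} now reduces to $x^2+h_ix=f_i$ in $\kappa(C_j)$. Thus $\varphi_i|_{C_j}$ factors rationally through the genus one curve $\mcE_\kappa$, and so $\varphi_i$ contracts $C_j$. This holds for $i=1,2,3$, which contradicts the finiteness of $\mcC\to(\PP^1_O)^3$.
\end{proof}

\end{document}
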